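\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\lie}{\mathfrak}

\title{Nilpotent geometries with a prescribed number of\\ commensurability classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $n$ there is a simply-connected $2$-step nilpotent Lie group
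with exactly $n$ commensurability classes of lattices.
Thus a real nilpotent Lie algebra need not have zero, one, or infinitely many rational forms.
The examples are maximal geometries in the sense of Thurston.
For nilpotent Lie algebras whose automorphism group is Zariski-connected,
we also decide when the number of rational forms is finite and give a formula for it.
\end{abstract}

\tableofcontents

\section{Introduction}

A simply-connected nilpotent Lie group $N$ that contains a lattice
is the local model for a family of closed manifolds,
and so gives a geometry in the sense of Thurston \cite[\S 3.8]{thurston}.
Classifying these manifolds up to finite covers amounts to classifying
the lattices of $N$ up to abstract commensurability.
Write $c(N)$ for the number of classes.
By Malcev's theory \cite{malcev}, this is also the number of
rational forms of the Lie algebra of $N$, counted up to isomorphism.

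The values $0$, $1$, and $\infty$ are all classical.
Malcev found groups without lattices; Heisenberg groups and free nilpotent groups
have one class; and the product of two $3$-dimensional Heisenberg groups
has a different class for each real quadratic field.
Rational forms have been classified in many further cases, for instance by
Grunewald, Segal, and Sterling \cite{gss}, Semenov \cite{semenov}, and Lauret \cite{lauret}.
The work closest to ours is that of Der\'e and Witdouck \cite{dw},
who proved that a nilpotent Lie algebra associated to a graph always has
either one or infinitely many rational forms.
To our knowledge, it has remained open whether $c(N)$ can take any value
besides $0$, $1$, and $\infty$.

There is a good reason to expect that it cannot.
The familiar ways of making a second rational form twist the first one
by a number field or a central simple algebra,
and changing the ramified primes then makes infinitely many more.
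To avoid this, we build Lie algebras that can be twisted only through an algebraic torus,
and we choose the torus so that almost every prime allows no twisting at all.
This leads to the following answer.

\begin{thm}[\textbf{Every finite number of commensurability classes occurs}] \label{thm:main}
For every integer $n \geq 2$ there is a simply-connected $2$-step nilpotent
Lie group $N$ with $c(N) = n$. It is a maximal geometry with trivial point stabilizers,
and the closed manifolds modeled on it form exactly $n$ commensurability classes.
Moreover, $N$ can be chosen to have either one of the following properties.
\begin{enumerate}[(i)]
\item For some prime $p$, the $n$ rational forms
    remain pairwise non-isomorphic over $\Q_p$. (Prop.~\ref{prop:brauer})
\item The $n$ classes are represented by lattices whose profinite completions
    are all isomorphic. (Prop.~\ref{prop:relation} and Lemma \ref{lemma:profinite})
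\end{enumerate}
\end{thm}

When the automorphism group is connected, tori are the only source of such examples.
In the next statement and throughout, $\Gamma_v$ denotes a decomposition group
at the place $v$ of $\Q$, and the index $p$ runs over all primes.

\begin{thm}[\textbf{The count for connected automorphism groups}] \label{thm:count}
Let $\lie{l}$ be a rational form of the Lie algebra of a simply-connected nilpotent
Lie group $N$, and suppose the algebraic group $G = \op{Aut}(\lie{l})$ is connected.
Let $X$ be the group of characters of $G$ over $\Qbar$, let $K/\Q$ be a finite
Galois extension over which they are all defined, and let $\Gamma = \op{Gal}(K/\Q)$.
Then $c(N)$ is finite if and only if
\begin{enumerate}[(i)]
\item the derived group of the reductive quotient of $G$ is simply connected; and
\item $H^1(C,X) = 0$ for every cyclic subgroup $C \subseteq \Gamma$.
\end{enumerate}
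When these hold,
\[
c(N) =
\Big| \op{coker}\Big( H^1(\Gamma,X) \to \bigoplus_p H^1(\Gamma_p,X) \Big) \Big|
\cdot
\Big| \ker\Big( H^2(\Gamma,X) \to \prod_p H^2(\Gamma_p,X) \Big) \Big| .
\]
\end{thm}

\begin{rmk}
The complexified Lie algebras in Thm.~\ref{thm:main} also have exactly $n$
rational forms (Rmk.~\ref{rmk:complex}).
The examples have large dimension, which we have not tried to minimize.
For disconnected automorphism groups we give only a sufficient condition for
$c(N) = \infty$ (Prop.~\ref{prop:disconnected}), not a criterion.
\end{rmk}

Section \ref{sec:background} restates the problem in terms of Galois cohomology.
Section \ref{sec:realization} constructs $2$-step Lie algebras from tori.
Sections \ref{sec:connected} and \ref{sec:prescribed} prove
Thm.~\ref{thm:count} and Thm.~\ref{thm:main}, respectively.

\section{General background: lattices and rational forms}
\label{sec:background}

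This section fixes terminology and records the passage from manifolds to lattices,
from lattices to Lie algebras, and from Lie algebras to cohomology.

\begin{defn}[\textbf{Geometries and commensurability}] ~
\begin{enumerate}[(i)]
\item A \emph{geometry} is a simply-connected manifold together with a connected Lie group
    of diffeomorphisms that is transitive and has compact point stabilizers.
    It is \emph{maximal} if the group lies in no larger group of this kind.
    A closed Riemannian manifold is \emph{modeled on} the geometry if it is
    locally isometric to some invariant metric.
    We regard $N$ as a geometry by letting it act on itself by left translations.
\item Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.
    Two manifolds are \emph{commensurable} if they have diffeomorphic finite covers.
\item A \emph{rational form} of a real Lie algebra $\lie{n}$ is a Lie algebra
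    $\lie{l}$ over $\Q$ with $\lie{l} \otimes \R \cong \lie{n}$.
\end{enumerate}
\end{defn}

\begin{prop}[\textbf{Malcev's correspondence}; see {\cite[Ch.~II]{raghunathan}}]
\label{prop:malcev}
Let $N$ be a simply-connected nilpotent Lie group with Lie algebra $\lie{n}$.
Sending a lattice $\Lambda$ to the $\Q$-span of $\log \Lambda$ induces a bijection from
commensurability classes of lattices in $N$ to isomorphism classes of rational forms of $\lie{n}$.
\end{prop}

For a linear algebraic group $G$ over $\Q$, write
\[ H^1_+(\Q,G) = \ker\big( H^1(\Q,G) \to H^1(\R,G) \big) . \]

\begin{prop}[\textbf{Rational forms described by cohomology}] \label{prop:descent}
If $\lie{l}$ is a rational form of $\lie{n}$ and $G = \op{Aut}(\lie{l})$,
then $c(N) = |H^1_+(\Q,G)|$.
Two forms are isomorphic over $\Q_p$ if and only if their classes
have the same image in $H^1(\Q_p,G)$.
\end{prop}
\begin{proof}
For a field $k \supseteq \Q$, the set $H^1(k,G)$ classifies the Lie algebras over $k$
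that become isomorphic to $\lie{l}$ over $\overline{k}$, compatibly with extension of $k$
\cite[III.1]{serre}. Two rational Lie algebras that are isomorphic over $\R$ are isomorphic over
$\C$, hence over $\Qbar$ by the Nullstellensatz. Now apply Prop.~\ref{prop:malcev}.
\end{proof}

The unipotent part of $G$ plays no role in this count.

\begin{lemma} \label{lemma:unipotent}
If $G = U \rtimes H$ over $\Q$ with $U$ unipotent, then
$H^1(k,G) \to H^1(k,H)$ is a bijection for every field $k \supseteq \Q$.
\end{lemma}
\begin{proof}
The splitting gives surjectivity. By twisting \cite[I.5.5]{serre},
each fiber is a quotient of $H^1(k,U')$ for some $k$-form $U'$ of $U$.
In characteristic zero, $U'$ is an iterated extension of additive groups,
so $H^1(k,U')$ is a point.
\end{proof}

\section{Realization of tori (automorphism groups in step two)}
\label{sec:realization}

This section shows that, as far as $H^1$ can tell,
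any torus is the automorphism group of a $2$-step nilpotent Lie algebra.

\begin{prop}[\textbf{Realization of tori}] \label{prop:realization}
Let $T$ be a torus over $\Q$ that splits over a finite Galois extension $K$.
Then there is a $2$-step nilpotent Lie algebra $\lie{l}$ over $\Q$ such that
\[ \op{Aut}(\lie{l}) \cong U \rtimes (T \times T_0), \]
where $U$ is a vector group and $T_0$ is a torus whose character group is a
permutation module for $\op{Gal}(K/\Q)$.
In particular, projection to $T$ gives a bijection
$H^1(k,\op{Aut}(\lie{l})) \to H^1(k,T)$ for every field $k \supseteq \Q$.
\end{prop}

\begin{rmk}
The idea of prescribing automorphism groups in this way is due to Bryant and Groves \cite{bg},
who treat arbitrary linear algebraic groups but do not restrict the step.
Our construction starts from the $2$-step Lie algebras of graphs,
whose automorphisms were studied by Dani and Mainkar \cite{dm}.
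The graph forces automorphisms to be monomial on the abelianization,
and some additional $2$-forms cut out the torus.
The Galois group necessarily acts by symmetries of this combinatorial data,
so we use coefficients from $K$ to keep those symmetries from becoming automorphisms.
\end{rmk}

\subsection{The construction}

Let $\Gamma = \op{Gal}(K/\Q)$, and let $X$ be the character group of $T$.
We first present $X$ by relations short enough to be recorded in $2$-forms.

\begin{lemma} \label{lemma:presentation}
There are a finite nonempty free $\Gamma$-set $\Omega$ and an equivariant map
$w : \Omega \to X$ such that the set
\[ \mathcal{R} = \{ (a,b,c) \in \Omega^3 \mid a \neq b,\ w(a) + w(b) = w(c) \} \]
has the following properties.
\begin{enumerate}[(i)]
\item Every element of $\Omega$ is the third entry of a triple in $\mathcal{R}$.
\item The map $w$ induces an isomorphism
    $\Z[\Omega] / \langle a+b-c \mid (a,b,c) \in \mathcal{R} \rangle \to X$.
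\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite $\Gamma$-stable generating set $S_0$ of $X$, and finitely many defining relations
\[ x_1 + \cdots + x_k = y_1 + \cdots + y_l \qquad (x_i, y_j \in S_0). \]
Let $S \subset X$ consist of $0$, the elements of $S_0$,
and all $\Gamma$-translates of the partial sums of either side of these relations.
Let $X'$ be the abelian group with generators $[x]$ for $x \in S$ and relations
$[x]+[y]=[x+y]$ whenever $x,y,x+y \in S$.
In $X'$ we have $[0]=0$, and the symbol of a translated partial sum is the sum of the symbols of
its terms. So $S_0$ generates $X'$ and satisfies the defining relations there.
Hence $X' \to X$ is an isomorphism.

Now let $\Omega = S \times \Gamma \times \{1,2\}$, with $\Gamma$ acting on the first two factors,
and let $w$ be the first projection.
Given $x \in S$, choose $a \neq b$ with $w(a) = x$ and $w(b) = 0$.
Then $(a,b,c) \in \mathcal{R}$ for every $c \in w^{-1}(x)$.
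This proves (i), and it shows that each fiber of $w$ becomes a single element of the quotient in (ii).
Since the fibers have at least two elements, every relation of $X'$ comes from $\mathcal{R}$.
So the quotient is $X'$.
\end{proof}

Fix a nonzero primitive element of $K$, and use it to define an equivariant map
$\Omega \to K^\times$, $c \mapsto \theta_c$, that is injective on each $\Gamma$-orbit.

\paragraph{The graph.}
Let $B_0$ be the $\Gamma$-set consisting of
\begin{itemize}
\item the elements of $\Omega$;
\item one fixed point $z$; and
\item \emph{padding} elements $u_{\rho,\epsilon,i}$ for $\rho \in \mathcal{R}$,
    $\epsilon \in \{0,1\}$, and $1 \leq i \leq 4$, with $\Gamma$ acting on the index $\rho$.
\end{itemize}
Number the orbits of $B_0$ by $j = 1, 2, \ldots$.
For each $b$ in the $j$-th orbit, add a new vertex $b^*$ and join it to $b$ by three paths
of lengths $2$, $3$, and $j+3$, using new interior vertices for each path.
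Call the resulting graph $\mathcal{G}$ and its vertex set $B$.
The action of $\Gamma$ extends naturally to $\mathcal{G}$, and the following are immediate.
\begin{enumerate}
\item[(G1)] Every vertex has degree at least $2$, and there are no cycles of length $3$ or $4$.
\item[(G2)] Each component contains exactly one element of $B_0$.
    Two components are isomorphic only if these elements are in the same $\Gamma$-orbit.
\item[(G3)] An automorphism of $\mathcal{G}$ that fixes $B_0$ pointwise is the identity.
\end{enumerate}

\paragraph{The Lie algebra.}
Let $V$ be the $K$-vector space with basis $B$, on which $\Gamma$ acts semilinearly.
For $\rho = (a,b,c) \in \mathcal{R}$ and $\epsilon \in \{0,1\}$, define
\[
\omega_{\rho,\epsilon} = a \wedge b + (\theta_c)^{\epsilon}\, c \wedge z
+ u_{\rho,\epsilon,1} \wedge u_{\rho,\epsilon,2}
+ u_{\rho,\epsilon,3} \wedge u_{\rho,\epsilon,4} .
\]
Let $W_0 \subset \Lambda^2 V$ be spanned by the products $b \wedge b'$ over the edges
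$\{b,b'\}$ of $\mathcal{G}$, let $W_1$ be spanned by the $\omega_{\rho,\epsilon}$,
and let $W = W_0 \oplus W_1$.
Since $\gamma \omega_{\rho,\epsilon} = \omega_{\gamma\rho,\epsilon}$ for $\gamma \in \Gamma$,
the subspace $W$ descends to a subspace $W_\Q \subset \Lambda^2 V_\Q$, where $V_\Q = V^\Gamma$.
Define
\[ \lie{l} = V_\Q^* \oplus W_\Q^* , \]
where $W_\Q^*$ is central and the bracket $\Lambda^2 V_\Q^* \to W_\Q^*$ is dual to this inclusion.

\subsection{Proof of the realization}

\begin{proof}[Proof of Prop.~\ref{prop:realization}]
The derived algebra of $\lie{l}$ is $W_\Q^*$. An invertible linear map of the abelianization
lifts to an automorphism exactly when its transpose preserves $W$, and lifts differ by
elements of $U = \op{Hom}(V_\Q^*, W_\Q^*)$. Thus $\op{Aut}(\lie{l}) \cong U \rtimes H$,
where $H$ is the stabilizer of $W_\Q$ in $\op{GL}(V_\Q)$.
To determine $H$, extend scalars to $\Qbar$ and let $h \in H(\Qbar)$.
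The \emph{support} of an element of $\Lambda^2 V$ will mean the set of pairs in $B$
whose coefficients are nonzero.

\paragraph{Step 1: The decomposable elements of $W$ come from stars in $\mathcal{G}$.}
Suppose $\omega \in W$ satisfies $\omega \wedge \omega = 0$, and let $s$ be its coefficient on
some $\omega_{\rho,\epsilon}$. Write $u_i = u_{\rho,\epsilon,i}$.
The only pairs among the $u_i$ that can be in the support of $\omega$ are
$\{u_1,u_2\}$ and $\{u_3,u_4\}$.
So the coefficient of $u_1 \wedge u_2 \wedge u_3 \wedge u_4$ in $\omega \wedge \omega$ is $2s^2$.
Hence $s = 0$, and $\omega \in W_0$.

If the support of $\omega$ contained two disjoint edges, their product could only be canceled in
$\omega \wedge \omega$ by two other edges on the same four vertices. This would give a $4$-cycle.
So the edges in the support meet pairwise; and since there are no triangles, they have a common vertex.
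The set of decomposable elements of $W$ is therefore the union of the subspaces
\[ W_b = \op{span}\{ b \wedge b' \mid b' \text{ is adjacent to } b \}, \qquad b \in B. \]

\paragraph{Step 2: $h$ is monomial.}
Each $W_b$ has dimension at least $2$ by (G1), and two of them meet in dimension at most $1$.
So they are the irreducible components of their union, and $h$ permutes them.
The line through $b$ is recovered as $\{ v \mid v \wedge W_b = 0 \}$.
Thus there is a permutation $\pi$ of $B$ such that $h(b)$ is a multiple of $\pi(b)$ for every $b$.
Since $h$ preserves $W_0 = \sum_b W_b$, the permutation $\pi$ is an automorphism of $\mathcal{G}$.

\paragraph{Step 3: $h$ is diagonal.}
The subspace $W_1$ consists of the elements of $W$ supported on non-edges,
so $h$ preserves it. The vertices occurring in supports of elements of $W_1$
are exactly those of $B_0$, by Lemma \ref{lemma:presentation}(i).
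So $\pi$ preserves $B_0$, and by (G2) it preserves each $\Gamma$-orbit in $B_0$.
In particular, $\pi(z) = z$.

Fix $\rho = (a,b,c) \in \mathcal{R}$.
A linear combination of the generators of $W_1$ with $m$ nonzero coefficients
has exactly $2m$ pairs of padding elements in its support.
So $h\omega_{\rho,\epsilon}$ is a multiple of a single generator.
Since $\pi$ preserves the orbit of $u_{\rho,\epsilon,1}$, this generator is
$\omega_{\gamma\rho,\epsilon}$ for some $\gamma \in \Gamma$.
Comparing the terms that contain $z$ gives $\gamma c = \pi(c)$.
As $\Gamma$ acts freely on $\Omega$, the same $\gamma$ serves for both values of $\epsilon$.
We can therefore write
\[
h(a \wedge b) = \alpha\, \gamma a \wedge \gamma b, \qquad
h(c \wedge z) = \beta\, \gamma c \wedge z ,
\]
and $h\omega_{\rho,\epsilon} = \alpha\, \omega_{\gamma\rho,\epsilon}$.
The case $\epsilon = 0$ gives $\beta = \alpha$, and the case $\epsilon = 1$ then gives
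$\theta_c = \theta_{\gamma c}$. Hence $\gamma = 1$.

It follows that $\pi$ fixes $c$. It also fixes each $u_{\rho,\epsilon,i}$, since the four
padding elements of $\omega_{\rho,\epsilon}$ lie in different orbits.
So $\pi$ fixes $B_0$ pointwise, and it is the identity by (G3).

\paragraph{Step 4: The diagonal stabilizer is $T \times T_0$.}
By Step 3, $H$ consists of the diagonal matrices for which every $\omega_{\rho,\epsilon}$
is an eigenvector. As a $\Gamma$-module, its character group is the quotient of $\Z[B]$
by the relations
\[
a + b \;=\; c + z \;=\; u_{\rho,\epsilon,1} + u_{\rho,\epsilon,2}
\;=\; u_{\rho,\epsilon,3} + u_{\rho,\epsilon,4}
\qquad (\rho = (a,b,c) \in \mathcal{R},\ \epsilon \in \{0,1\}).
\]
The last two equalities merely eliminate $u_{\rho,\epsilon,2}$ and $u_{\rho,\epsilon,4}$.
The first can be written $(a-z)+(b-z) = (c-z)$.
By Lemma \ref{lemma:presentation}(ii), the character group is $X \oplus \Z[B']$,
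where $B'$ is obtained from $B$ by removing $\Omega$ and the eliminated padding elements.
Thus $H \cong T \times T_0$.

Finally, $H^1(k,T_0) = 0$ by Shapiro's lemma and Hilbert's Theorem 90,
so the claim about cohomology follows from Lemma \ref{lemma:unipotent}.
\end{proof}

\section{The case of a connected automorphism group}
\label{sec:connected}

When $\op{Aut}(\lie{l})$ is connected, the rational forms can be counted by
combining the duality theorems for tori with results of Kottwitz and Borovoi.
This proves Thm.~\ref{thm:count}.
We then give two conditions under which the count is $1$ or $\infty$.

\subsection{The count}

For a torus, the input is Tate--Nakayama duality. Here $A^\vee = \op{Hom}(A,\Q/\Z)$.

\begin{thm}[see {\cite[\S 6.3]{pr}}] \label{thm:tate}
Let $T$ be a torus over $\Q$ with character group $X$,
split by a finite Galois extension with group $\Gamma$.
Then $H^1(\Q_v,T) \cong H^1(\Gamma_v,X)^\vee$ for every place $v$, and there is an exact sequence
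\[
0 \to A^\vee \to H^1(\Q,T) \to \bigoplus_v H^1(\Gamma_v,X)^\vee \to H^1(\Gamma,X)^\vee ,
\]
where $A = \ker\big( H^2(\Gamma,X) \to \prod_v H^2(\Gamma_v,X) \big)$,
the middle map is localization, and the last map is dual to restriction.
\end{thm}

A connected reductive group $H$ over $\Q$ has an algebraic fundamental group $M$
\cite[\S 1]{borovoi}, which is a finitely generated abelian group with a Galois action.
It is torsion-free exactly when the derived group $H'$ is simply connected,
and it is then the cocharacter group of the torus $H/H'$.
Subscripts on $M$ will denote coinvariants.

\begin{thm}[{\cite[Thm.~1.2, Prop.~2.6]{kottwitz}} and {\cite[\S 5]{borovoi}}] \label{thm:kb}
Let $H$ and $M$ be as above, and suppose the Galois action on $M$ factors through the finite
Galois group $\Delta$.
\begin{enumerate}[(i)]
\item For each prime $p$ there is a bijection of pointed sets
    $H^1(\Q_p,H) \cong (M_{\Delta_p})_{\mathrm{tors}}$.
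\item A family of classes $\xi_p \in H^1(\Q_p,H)$, almost all trivial, comes from an element of
    $H^1_+(\Q,H)$ if the images of the $\xi_p$ in $M_\Delta$ add up to zero.
\item If $H'$ is simply connected, then $H^1_+(\Q,H) \to H^1_+(\Q,H/H')$ is a bijection.
\end{enumerate}
\end{thm}

Part (iii) is the fiber over the trivial real class in Borovoi's description of $H^1(\Q,H)$
as a fiber product \cite[Thm.~5.11]{borovoi}.

\begin{proof}[Proof of Thm.~\ref{thm:count}]
Choose a Levi decomposition $G = U \rtimes H$ over $\Q$.
By Prop.~\ref{prop:descent} and Lemma \ref{lemma:unipotent}, $c(N) = |H^1_+(\Q,H)|$.
The torus $T = H/H'$ has character group $X$.
Let $M$ and $\Delta$ be as in Thm.~\ref{thm:kb},
with $\Delta$ the Galois group of a field containing $K$.

\paragraph{Step 1: The conditions are necessary.}
Suppose that for some cyclic subgroup $C \subseteq \Delta$, the group $M_C$ has an element
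$\xi$ of finite order $m > 1$.
By Chebotarev's theorem, $C$ is a decomposition group for infinitely many primes.
Choose any $m$ of them, let $\xi_p = \xi$ at these primes, and let $\xi_p$ be trivial elsewhere.
By Thm.~\ref{thm:kb}(i) and (ii), some element of $H^1_+(\Q,H)$ is nontrivial at exactly
the chosen primes. Varying the choice shows that $c(N) = \infty$.

So if $c(N)$ is finite, then $M_C$ is torsion-free for every cyclic $C$.
Taking $C = \{1\}$ gives condition (i), and then $M = \op{Hom}(X,\Z)$.
Every cyclic subgroup $C \subseteq \Gamma$ is the image of a cyclic subgroup of $\Delta$,
so $M_C$ is torsion-free for these as well.
Condition (ii) follows, since
\[ (M_C)_{\mathrm{tors}} = \hat{H}^{-1}(C,M) \cong H^1(C,X)^\vee . \]

\paragraph{Step 2: The conditions imply the formula.}
Assume (i) and (ii). Then $c(N) = |H^1_+(\Q,T)|$ by Thm.~\ref{thm:kb}(iii).
Almost every $\Gamma_p$ is cyclic, so $\bigoplus_p H^1(\Gamma_p,X)$ is finite.
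Restricting the sequence in Thm.~\ref{thm:tate} to classes that are trivial over $\R$ gives
\[
0 \to A^\vee \to H^1_+(\Q,T) \to \bigoplus_p H^1(\Gamma_p,X)^\vee \to H^1(\Gamma,X)^\vee .
\]
The kernel of the last map is dual to the cokernel in the statement.
The real place can be omitted from the definition of $A$, because $\Gamma_\infty$ is cyclic
and hence conjugate to some $\Gamma_p$. This proves the formula.
\end{proof}

\subsection{When the count is one or infinite}

Examples with connected automorphism group require a Galois group that is not too close to cyclic.

\begin{cor} \label{cor:sylow}
In Thm.~\ref{thm:count}, suppose every Sylow subgroup of $\Gamma$ is cyclic.
Then $c(N)$ is $1$ or $\infty$.
\end{cor}
\begin{proof}
Suppose $c(N)$ is finite. In positive degree, a cohomology class of a finite group vanishes if
its restrictions to the Sylow subgroups do.
Each $\Gamma_p$ has cyclic Sylow subgroups, so $H^1(\Gamma_p,X) = 0$ by condition (ii).
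Each Sylow subgroup of $\Gamma$ is a decomposition group by Chebotarev's theorem,
so the kernel in the formula is also zero.
\end{proof}

The usual source of infinitely many forms is a finite symmetry,
such as the exchange of two Heisenberg factors.

\begin{prop} \label{prop:disconnected}
Let $G = \op{Aut}(\lie{l})$. If some $g \in G(\Q)$ has finite order
and lies outside the identity component $G^0$, then $c(N) = \infty$.
\end{prop}
\begin{proof}
Let $m$ be the order of $g$. Consider the infinitely many primes $p \equiv 1 \pmod{2m}$
whose inertia groups act trivially on $G/G^0$.
For each, the degree $m$ subfield of $\Q(\zeta_p)$ is real, and it defines a surjection
$\chi_p : \op{Gal}(\Qbar/\Q) \to \langle g \rangle$.
This is a cocycle whose class lies in $H^1_+(\Q,G)$.
Restricting a class to an inertia group at $p$ gives a homomorphism to $G/G^0$,
well defined up to conjugacy.
This homomorphism is nontrivial for $\chi_p$ and trivial for $\chi_{p'}$ when $p' \neq p$.
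So the classes are distinct.
\end{proof}

\section{The case of a prescribed count: bicyclic number fields}
\label{sec:prescribed}

This section proves Thm.~\ref{thm:main}. Fix $n \geq 2$.

\paragraph{Overview.}
By Prop.~\ref{prop:realization}, we need a torus $T$ with $|H^1_+(\Q,T)| = n$.
Cor.~\ref{cor:sylow} rules out cyclic splitting fields,
so we use fields with Galois group $(\Z/n)^2$.
Taking them totally real will also make the geometries maximal.

\paragraph{Roadmap.}
Section \ref{sec:fields} constructs two such fields, and Section \ref{sec:tori}
attaches a torus to each.
Section \ref{sec:maximality} translates the outcome into statements about manifolds and lattices.

\subsection{The fields}
\label{sec:fields}

\begin{lemma} \label{lemma:fields}
For each of the following conditions, there is a totally real Galois extension $K/\Q$
with group $\Gamma \cong (\Z/n)^2$ that satisfies it.
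\begin{enumerate}[(i)]
\item There are two primes $p \neq q$ with $\Gamma_p = \Gamma_q = \Gamma$,
    and all other decomposition groups are cyclic.
\item All decomposition groups are cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For a prime $\ell \equiv 1 \pmod{2n}$, let $K(\ell)$ be the degree $n$ subfield of $\Q(\zeta_\ell)$.
It is cyclic and totally real, totally ramified at $\ell$, and unramified elsewhere.
The Frobenius element of any other prime is its class in $\F_\ell^\times/(\F_\ell^\times)^n$.

Fix a prime $p \equiv 1 \pmod{2n}$, and let
\[ F = \Q(\zeta_{2n}), \qquad F_1 = F \cdot K(p), \qquad F_2 = F(p^{1/n}) . \]
Both $F_i$ are Galois over $\Q$. Both are cyclic over $F$, and have degree $n$ over $F$
because $p$ is unramified in $F$ and has ramification index $n$ in $F_i$.
Given $g \in \op{Gal}(F_1F_2/F)$, Chebotarev's theorem provides a prime $q \nmid 2np$
with Frobenius element $g$. Then $q \equiv 1 \pmod{2n}$.
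The residue degree of $q$ in $K(p)$ is the order of $g|_{F_1}$.
The residue degree of $p$ in $K(q)$ is the order of $p^{(q-1)/n}$ modulo $q$,
which is the order of $g|_{F_2}$.

Let $K = K(p) K(q)$. The two factors are linearly disjoint by their ramification,
so $\Gamma \cong (\Z/n)^2$. The inertia groups at $p$ and $q$ are cyclic of order $n$,
and all other places have cyclic decomposition groups.

For (ii), take $g = 1$; then $\Gamma_p$ and $\Gamma_q$ equal the inertia groups.
For (i), choose a generator of $\op{Gal}((F_1 \cap F_2)/F)$ and lift it to a generator of each
$\op{Gal}(F_i/F)$. This is possible since a surjection of finite cyclic groups is surjective on
generators. The two lifts define an element $g$ for which both residue degrees are $n$,
so $\Gamma_p = \Gamma_q = \Gamma$.
\end{proof}

\subsection{The tori}
\label{sec:tori}

The cohomology of the first torus is a relative Brauer group.

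\begin{prop} \label{prop:brauer}
Let $K$ be as in Lemma \ref{lemma:fields}(i). Let $E$ be the product of the fixed fields $K^C$
over the cyclic subgroups $C \subseteq \Gamma$, and let $T = (\op{Res}_{E/\Q} \Gm)/\Gm$.
Then $H^1(\Q,T) \cong \Z/n$, and the map $H^1(\Q,T) \to H^1(\Q_p,T)$ is injective.
\end{prop}
\begin{proof}
For every field $k \supseteq \Q$, Shapiro's lemma and Hilbert's Theorem 90 give
\[ H^1(k,T) = \ker\big( \op{Br}(k) \to \op{Br}(E \otimes k) \big) . \]
By the Albert--Brauer--Hasse--Noether theorem, a Brauer class over a number field is determined
by its local invariants, and the only global condition on these is that almost all vanish and
their sum is zero. An extension of local fields multiplies the invariant by its degree.
So a class in $\op{Br}(\Q)$ is split by $E$ exactly when its invariant at each $v$ is killed by
$d_v$, the greatest common divisor of the local degrees of the fields $K^C$ at $v$.

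If $\Gamma_v$ is cyclic, then $v$ splits completely in $K^{\Gamma_v}$, so $d_v = 1$.
At $p$ and $q$ the local degrees are the numbers $n^2/|C|$.
Every $|C|$ divides $n$ and the value $n$ occurs, so $d_p = d_q = n$.
Thus $H^1(\Q,T)$ consists of the classes with invariants $j/n$ at $p$, $-j/n$ at $q$,
and $0$ elsewhere.
\end{proof}

\begin{eg}
For $n = 2$ one can take $K = \Q(\sqrt{5},\sqrt{13})$.
The two commensurability classes then correspond to the two quaternion algebras over $\Q$ that
contain all of $\Q(\sqrt{5})$, $\Q(\sqrt{13})$, and $\Q(\sqrt{65})$.
These are the matrix algebra and the division algebra ramified at $5$ and $13$.
\end{eg}

The second torus has no local cohomology in degree one.
It is coflasque in the sense of Colliot-Th\'el\`ene and Sansuc \cite{cts}.

\begin{prop} \label{prop:relation}
Let $K$ be as in Lemma \ref{lemma:fields}(ii), let $\sigma$ and $\tau$ generate $\Gamma$,
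and let $T$ be the torus whose character group $X$ is the kernel of
\[ \Z[\Gamma]^2 \to \Z[\Gamma], \qquad (x,y) \mapsto x(\sigma - 1) + y(\tau - 1) . \]
Then $H^1(\Q,T) \cong \Z/n$, and $H^1(\Q_v,T) = 0$ for every place $v$.
\end{prop}
\begin{proof}
The sequence $0 \to X \to \Z[\Gamma]^2 \to \Z[\Gamma] \to \Z \to 0$ is exact.
So for every subgroup $D \subseteq \Gamma$ there are isomorphisms
$\hat{H}^i(D,X) \cong \hat{H}^{i-2}(D,\Z)$, compatible with restriction. Hence
\[ H^1(D,X) = 0 \qquad \text{and} \qquad H^2(D,X) \cong \Z/|D|\Z , \]
and restriction on $H^2$ is reduction modulo $|D|$.
The decomposition groups are cyclic, so their orders divide $n$;
and some have order $n$. The group $A$ of Thm.~\ref{thm:tate} is therefore $n\Z/n^2\Z$,
and both claims follow from that theorem.
\end{proof}

\subsection{Maximality and profinite completions}
\label{sec:maximality}

Maximality is checked by showing that $\op{Aut}(N)$ has no compact subgroup of positive
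dimension, as is done for the $5$-dimensional solvable geometries in \cite[\S 5]{geng}.
This relies on the following theorem of Wilson.

\begin{thm}[{\cite[Thm.~2]{wilson}}] \label{thm:wilson}
The isometry group of a left-invariant metric on a simply-connected nilpotent Lie group $N$
is $N \rtimes C$ for some compact subgroup $C \subseteq \op{Aut}(N)$.
\end{thm}

\begin{prop} \label{prop:maximal}
In Prop.~\ref{prop:realization}, suppose $K$ is totally real, and let $N$ be the simply-connected
group with Lie algebra $\lie{l} \otimes \R$.
Then $N$ is a maximal geometry, and the closed manifolds modeled on it
form exactly $c(N)$ commensurability classes.
\end{prop}
\begin{proof}
The torus $T \times T_0$ splits over $\R$, so $\op{Aut}(N) \cong U(\R) \rtimes (\R^\times)^r$
for some $r$. Every compact subgroup of this group is finite.
By Thm.~\ref{thm:wilson}, $N$ has finite index in the isometry group of any left-invariant metric.

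A connected Lie group of diffeomorphisms that contains $N$ and has compact point stabilizers
preserves such a metric, so it equals $N$. Thus $N$ is maximal.
Also, every closed manifold modeled on $N$ is finitely covered by $\Lambda \backslash N$
for some lattice $\Lambda \subset N$.
An isomorphism between lattices extends to an automorphism of $N$ \cite[Ch.~II]{raghunathan},
so two such manifolds are commensurable exactly when their lattices are.
\end{proof}

The last ingredient is a standard passage from local isomorphisms to finite quotients.

\begin{lemma} \label{lemma:profinite}
Let $\lie{l}$ be a $2$-step nilpotent Lie algebra over $\Q$ with $\op{Aut}(\lie{l})$ connected.
Suppose $\lie{l}_1, \ldots, \lie{l}_n$ are rational forms of $\lie{l} \otimes \R$ that are
isomorphic to $\lie{l}$ over every $\Q_p$.
Then the corresponding commensurability classes contain lattices with isomorphic
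profinite completions.
\end{lemma}
\begin{proof}
Choose a full $\Z$-lattice $L \subset \lie{l}$ with $[L,L] \subseteq 2L$.
Under $x \cdot y = x + y + \frac12 [x,y]$ it is a group, and $\exp$ identifies it with a lattice in $N$.
The sets $mL$ are normal subgroups whose cosets are the additive cosets,
and every normal subgroup of index $m$ contains $mL$.
So the profinite completion is $\prod_p L \otimes \Z_p$, with the same product formula.
It thus suffices to find a full lattice $L_i \subset \lie{l}_i$ such that $L_i \otimes \Z_p$
and $L \otimes \Z_p$ are isomorphic Lie rings for all $p$.

Start with any full lattice $L_i$. Using bases of $L$ and $L_i$, the isomorphisms from $\lie{l}$
to $\lie{l}_i$ form a closed subvariety of $\op{GL}_d$, where $d = \dim \lie{l}$.
It is a torsor under $\op{Aut}(\lie{l})$, so it is smooth and geometrically irreducible.
By the Lang--Weil estimate and Hensel's lemma, it has a point in $\op{GL}_d(\Z_p)$ for almost all $p$.
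At each remaining prime, replace $L_i \otimes \Z_p$ by the image of $L \otimes \Z_p$ under an
isomorphism over $\Q_p$. Changing finitely many completions of a full lattice
produces another full lattice, which has the required property.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $T$ be the torus of Prop.~\ref{prop:brauer} or Prop.~\ref{prop:relation}.
Let $\lie{l}$ be the Lie algebra from Prop.~\ref{prop:realization}, and let $N$ be the
simply-connected group with Lie algebra $\lie{l} \otimes \R$.
Since $K$ is totally real, $T$ splits over $\R$ and $H^1(\R,T) = 0$.
By Prop.~\ref{prop:descent} and Prop.~\ref{prop:realization},
\[ c(N) = |H^1_+(\Q,T)| = |H^1(\Q,T)| = n . \]
Prop.~\ref{prop:maximal} gives the claims about the geometry and its closed manifolds.

For the first torus, the $n$ classes have distinct images in $H^1(\Q_p,T)$, which gives (i).
For the second, they are trivial over every $\Q_p$, and $\op{Aut}(\lie{l})$ is connected;
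so Lemma \ref{lemma:profinite} gives (ii).
\end{proof}

\begin{rmk} \label{rmk:complex}
In this proof the whole set $H^1(\Q,\op{Aut}(\lie{l}))$ has $n$ elements.
So the complex Lie algebra $\lie{l} \otimes \C$ also has exactly $n$ rational forms.
\end{rmk}

\end{document}
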